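\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hc}{\mathrm{Hopf}_{\mathrm{coc}}(\Mm)}
\newcommand{\Aff}{\mathrm{Aff}(\Mm)}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Oo}{\mathcal{O}}
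\newcommand{\rr}{\mathfrak{r}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Semi-abelian condition in tensor categories of arbitrary growth]{Semi-abelian condition for Hopf algebras in tensor categories of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field, both cocommutative Hopf algebras and affine group schemes are known to form semi-abelian categories. We prove the two statements in every pretannakian category in which finite algebras without nonzero nilpotent ideals are absolutely flat, and in every pretannakian category with a tensor functor to such a category. Nothing is assumed on the characteristic or on the growth of tensor powers. The result applies to all finite symmetric tensor categories over an algebraically closed field and to Deligne's categories $\uRep(GL_t)$, $\uRep(O_t)$ and $\uRep(S_t)$. In all these categories we construct the affine quotient of an affine group scheme by a closed normal subgroup and we obtain Newman's correspondence. Furthermore, we prove Takeuchi's theorem in $\uRep(GL_t)$, for every parameter and in every characteristic: commutative Hopf algebras are faithfully flat over all their Hopf subalgebras.
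\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semi-abelian categories \cite{JMT} are a setting in which the isomorphism theorems, the diagram lemmas and the commutator calculus of group theory remain available. Hopf algebras over a field give two examples. M. Gran, F. Sterck and J. Vercruysse \cite{GSV} treated cocommutative Hopf algebras, using K. Newman's correspondence \cite{Ne}. D. Forsman \cite{Fo} treated affine group schemes, that is, the opposite of the category of commutative Hopf algebras, using M. Takeuchi's theorem \cite{Ta1} that these are faithfully flat over their Hopf subalgebras. Starting from A. Masuoka's work on the super case \cite{Ma}, A. Sciandra \cite{Sc} extended the first result to color Hopf algebras. This raised the question of which symmetric monoidal categories can replace vector spaces. Sciandra and Z. Zuo \cite{SZ} gave an answer for cocommutative Hopf monoids which takes faithful flatness and coflatness as hypotheses, so the problem becomes to prove such properties.

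The same problem appears in the theory of tensor categories. K. Coulembier \cite[Section 7]{Co2} considers the conclusion of Takeuchi's theorem as a condition on a tensor category. Coulembier and A. Sherman \cite{CS1} construct homogeneous spaces in geometrically reductive and maximally nilpotent categories. The higher Verlinde categories have these two properties \cite{Co3,CFNO}, and normal subgroups are kernels there \cite{CFNO}. All this concerns categories of moderate growth, where one can reduce to ordinary algebraic groups. Deligne's interpolation categories \cite{De} are of a different nature. Their tensor powers grow faster than exponentially and their generating objects have no top exterior power, so the classical arguments based on determinants are not available.

We show that the growth is irrelevant, provided a form of Wedderburn's theorem holds. We call a pretannakian category \emph{Wedderburn} if its finite algebras without nonzero nilpotent ideals are absolutely flat. This condition does not mention Hopf algebras. It holds in finite tensor categories by \cite{CSZ} and it passes to ultraproducts, hence to Deligne's categories. Our main result, Theorem \ref{main}, says that if a pretannakian category has a tensor functor to a Wedderburn category, then \emph{its affine group schemes and its cocommutative Hopf algebras both form semi-abelian categories}. The central step is Theorem \ref{quot}, which constructs the affine quotient $G/N$ for every closed normal subgroup $N$. In contrast with \cite{Fo}, the proof does not pass through Takeuchi's theorem. We deduce that theorem afterwards, under a connectedness assumption which $\uRep(GL_t)$ satisfies for every $t$ and in every characteristic (Theorem \ref{tak}). To our knowledge, neither quotients nor Takeuchi's theorem were previously available for all affine group schemes in any category of superexponential growth.

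The paper is organized as follows. Section \ref{s2} fixes the terminology. In Section \ref{s3} we give examples of Wedderburn categories and prove a descent lemma for flatness. Section \ref{s4} deals with the axioms that hold in every pretannakian category. In Section \ref{s5} we construct quotients, generalize Newman's theorem and obtain regularity. In Section \ref{s6} we prove exactness, then Takeuchi's theorem, and we collect some consequences.

\section{Preliminaries}\label{s2}

\subsection{Tensor categories}
A \emph{pretannakian category} $\Cc$ over a field $\Bbbk$ is an essentially small $\Bbbk$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\one)=\Bbbk$, whose objects have finite length. We always write $\Mm=\mathrm{Ind}\,\Cc$, and we call the objects of $\Cc$ \emph{finite}. Every object of the Grothendieck category $\Mm$ is the directed union of its finite subobjects. The functor $X\otimes-$ is exact, preserves colimits, and is faithful if $X\neq0$. A \emph{tensor functor} is an exact $\Bbbk$-linear symmetric strong monoidal functor to a pretannakian category, possibly over a field extension of $\Bbbk$. Its extension to ind-objects is exact and faithful.

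Algebras, coalgebras and Hopf algebras are taken in $\Mm$ unless we say otherwise, and ideals are two-sided. Formulas with elements abbreviate identities between morphisms. We write $H^+=\ker\epsilon$. We denote by $\Hc$ the category of cocommutative Hopf algebras and by $\Aff$ the category of \emph{affine group schemes}, the opposite of the category of commutative Hopf algebras. If $H$ is commutative we write $G=\Spec H$ and $H=\Oo(G)$. A \emph{representation} of $G$ is a right $H$-comodule $X$. Equivalently, it is a natural $R$-linear action of the group $G(R)$ of algebra morphisms $H\to R$ on $X\otimes R$, for all commutative algebras $R$.

Comodules and coalgebras are the directed unions of their finite subcomodules and subcoalgebras. For a finite right comodule $X$ over a coalgebra $H$, let $\cf(X)\subseteq H$ be the image of the coefficient map $X^*\otimes X\to H$. Its dual is a subalgebra
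\[
\Lambda(X)\subseteq\uEnd(X)=X\otimes X^*,
\]
and left $\Lambda(X)$-modules are the same as right $\cf(X)$-comodules. We also use the fundamental theorem of Hopf modules, see \cite{Ta2}: if $K$ is a Hopf algebra, every right $K$-module in the category of right $K$-comodules is free, that is, of the form $V\otimes K$.

\subsection{Flatness}
Let $\Aa$ be an abelian symmetric monoidal category with exact tensor product, and let $\Lambda$ be an algebra in $\Aa$. A right $\Lambda$-module $P$ is \emph{flat} if $P\otimes_\Lambda-$ is exact, and \emph{faithfully flat} if this functor also reflects zero objects. Free modules are flat, so the functors $\Tor^\Lambda_i$ are defined and have the usual properties. The algebra $\Lambda$ is \emph{absolutely flat} if $\Tor_1^\Lambda=0$. For $\Aa=\Mm^{\mathrm{op}}$, algebras become coalgebras, the relative tensor product becomes the cotensor product $\square$, and we say \emph{coflat} in place of flat.

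An inclusion of algebras $K\subseteq H$ is \emph{pure} if $Z\to H\otimes_KZ$ is injective for every left $K$-module $Z$.

\begin{lem}\label{pure}
Let $K\subseteq H$ be algebras in $\Aa$, and regard $H$ as a right $K$-module.
\begin{enumerate}
\item If $H/K$ is flat, then $H$ is faithfully flat.
\item If $H$ is faithfully flat, then $K\subseteq H$ is pure.
\item If $K\subseteq H$ is pure, then $K$ is the equalizer of the two morphisms $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$ from $H$ to $H\otimes_KH$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $H$ is an extension of flat modules, and $Z\to H\otimes_KZ$ is injective since $\Tor_1^K(H/K,Z)=0$. In (2), this morphism acquires a retraction after applying $H\otimes_K-$. For (3), the image of the equalizer in $H/K$ is killed by the injection $H/K\to H\otimes_K(H/K)$.
\end{proof}

\subsection{Semi-abelian categories}
A category with finite limits is \emph{regular} if it has pullback-stable factorizations into a regular epimorphism and a monomorphism. It is \emph{exact} if, in addition, all its equivalence relations are kernel pairs. A pointed category with finite limits is \emph{protomodular} if it satisfies the Split Short Five Lemma. A \emph{semi-abelian} category is a pointed, exact and protomodular category with finite colimits. We refer to \cite{BB} for their theory.

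\section{Wedderburn categories}\label{s3}

A finite algebra $\Lambda$ has a largest nilpotent ideal $\rr(\Lambda)$, and $\Lambda/\rr(\Lambda)$ has no nonzero nilpotent ideal.

\begin{dfn}
A pretannakian category is \emph{Wedderburn} if every finite algebra $\Lambda$ in it with $\rr(\Lambda)=0$ is absolutely flat.
\end{dfn}

Since $\otimes_\Lambda$ preserves filtered colimits, it is enough to test its exactness on finite modules. The relation between the two properties in the definition is studied in \cite{CS2}. The condition is not automatic: it fails in the Delannoy category, cf.\ \cite[Section 4]{CS2}.

\subsection{Examples}

\begin{exa}\label{ex1}
Let $\Bbbk$ be algebraically closed. The finite-dimensional representations of a smooth affine algebraic group, for instance of a finite group, form a Wedderburn category, because the Jacobson radical of a finite-dimensional algebra is stable under automorphisms. Every finite symmetric tensor category is Wedderburn, by the theorem of Coulembier, M. Stroi\'nski and T. Zorman \cite[Theorem 7.1]{CSZ}: an algebra without nonzero nilpotent ideals in a finite tensor category is exact, which is equivalent to being absolutely flat \cite{CS2}. Hence so is the union $\mathrm{Ver}_{p^\infty}$ of the finite categories $\mathrm{Ver}_{p^n}$ of \cite{BEO}.
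\end{exa}

\begin{prop}\label{ultra}
Let $\widehat{\Cc}$ be an ultraproduct of Wedderburn categories $\Cc_n$. Let $\Cc\subseteq\widehat{\Cc}$ be a full subcategory which contains $\one$, is closed under finite direct sums, tensor products, duals and subquotients, and consists of objects of finite length. Then $\Cc$ is Wedderburn.
\end{prop}

\begin{proof}
Let $\Lambda=(\Lambda_n)$ be an algebra of length $\ell$ in $\Cc$ with $\rr(\Lambda)=0$. For almost all $n$ the object $\Lambda_n$ is an algebra of length $\ell$, so $\rr(\Lambda_n)^\ell=0$. Thus $(\rr(\Lambda_n))$ is a nilpotent ideal of $\Lambda$, and it must be zero. Hence almost all $\Lambda_n$ are absolutely flat. Exact sequences and tensor products of finite $\Lambda$-modules are computed componentwise, so $\Lambda$ is absolutely flat.
\end{proof}

\begin{exa}\label{ex2}
Take for $\Cc_n$ the representation categories of general linear groups, or of symmetric groups, of growing rank over algebraically closed fields, and let $\Cc$ be generated by the sequence of standard representations. This construction gives Deligne's categories $\uRep(GL_t)$ and $\uRep(S_t)$ for every $t\in\mathbb{C}$, where at the non-semisimple values we always mean the abelian envelopes \cite{Ha2}. In characteristic $p$ it is the definition of these categories, with $t\in\mathbb{Z}_p$, see \cite[Section 3.3]{Ha1} and \cite{EK}. All of them are Wedderburn by Proposition \ref{ultra}.

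For $t\in\mathbb{C}$ the category $\uRep(O_t)$ has a tensor functor to $\uRep(GL_{t/2})$, given on generators by $V\mapsto V\oplus V^*$. Indeed, this assignment is faithful on Brauer diagrams, so for integer $t$ it extends to the abelian envelope \cite{Co1}.
\end{exa}

\subsection{Descent of flatness}
The next lemma is a noncommutative version of an argument of D. Ferrand \cite{Fe} for commutative rings. We need it both in $\Mm$ and in $\Mm^{\mathrm{op}}$.

\begin{lem}\label{fer}
Let $\Lambda\subseteq B$ be algebras in $\Aa$. Let $\rr\subseteq\Lambda$ and $\nn\subseteq B$ be ideals such that $\rr\subseteq\nn$, the ideal $\nn$ is nilpotent and $\Lambda/\rr$ is absolutely flat. If $P$ is a right $\Lambda$-module such that $P\otimes_\Lambda B$ is flat over $B$, then $P$ is flat over $\Lambda$.
\end{lem}

\begin{proof}
By hypothesis, the functor $T=P\otimes_\Lambda-$ is exact on $B$-modules and on $\Lambda/\rr$-modules. For $j\geq1$ put $\fa_j=\rr\cap\nn^j$. We have a commutative diagram with exact rows
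\[
\begin{array}{ccccccccc}
&&T(\fa_{j+1})&\to&T(\fa_j)&\to&T(\fa_j/\fa_{j+1})&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&T(\nn^{j+1})&\to&T(\nn^j)&\to&T(\nn^j/\nn^{j+1})&\to&0.
\end{array}
\]
The right vertical arrow is injective, because $\fa_j/\fa_{j+1}\to\nn^j/\nn^{j+1}$ is an injection of $\Lambda/\rr$-modules. By descending induction on $j$, the middle arrow is injective too. For $j=1$ we find that $T(\rr)\to T(\nn)\to T(B)$ is injective. This morphism factors through $T(\Lambda)$, so $\Tor_1^\Lambda(P,\Lambda/\rr)=0$.

Now let $Z$ be a $\Lambda/\rr$-module and consider $0\to Z'\to(\Lambda/\rr)\otimes Z\to Z\to0$. This sequence stays exact under $T$, and $\Tor_1^\Lambda(P,-)$ vanishes on its middle term. Hence $\Tor_1^\Lambda(P,Z)=0$. Since $\rr$ is nilpotent, every $\Lambda$-module is an iterated extension of such modules $Z$.
\end{proof}

The first application concerns equivariant modules. For vector spaces, results of this kind are due to S. Skryabin \cite{Sk}.

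\begin{prop}\label{equiv}
Let $\Cc$ be Wedderburn and let $G$ be an affine group scheme. Let $\Lambda$ be a finite algebra in the category of representations of $G$, with no nonzero $G$-stable nilpotent ideal. Then every $G$-equivariant right $\Lambda$-module $P$ is flat as a $\Lambda$-module in $\Mm$.
\end{prop}

\begin{proof}
Put $H=\Oo(G)$. Let $\rr=\rr(\Lambda)$ be computed in $\Cc$; it need not be $G$-stable. Put $B=(\Lambda/\rr)\otimes H$ and let $\psi:\Lambda\to B$ be the coaction $\delta:\Lambda\to\Lambda\otimes H$ followed by the projection. The ideal $\ker\psi=\delta^{-1}(\rr\otimes H)$ is $G$-stable by coassociativity and lies in $\rr$ by the counit axiom. Hence $\psi$ is injective.

The universal point $\Id_H\in G(H)$ acts on $\Lambda\otimes H$ by an algebra automorphism $\theta$ which extends $\delta$. The image $\nn$ of $\theta(\rr\otimes H)$ in $B$ is therefore a nilpotent ideal containing $\psi(\rr)$. The same point acts on $P\otimes H$ by a $\theta$-semilinear automorphism. So the extension of scalars of $P$ along $\delta$ is isomorphic to $P\otimes H$, and
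\[
P\otimes_\Lambda B\cong(P/P\rr)\otimes H .
\]
This is flat over $B$ because $\Lambda/\rr$ is absolutely flat. We conclude by Lemma \ref{fer}.
\end{proof}

\begin{oss}
In particular the finite representations of $G$ again form a Wedderburn category. A finite absolutely flat algebra is a product of simple algebras \cite[Section 3]{CS2}. Taking super vector spaces for $\Cc$, we thus obtain \cite[Theorem B(3)]{CS2} for supergroups in characteristic zero, a case left open there.
\end{oss}

The second application concerns coalgebras.

\begin{prop}\label{codesc}
Let $\Cc$ be Wedderburn, let $f:D\to E$ be a surjection of cocommutative coalgebras and let $P$ be an $E$-comodule. If $P\square_ED$ is coflat over $D$, then $P$ is coflat over $E$. If $P\square_ED=0$, then $P=0$.
\end{prop}

\begin{proof}
For a finite cocommutative coalgebra $F$ and $j\geq0$, let $F_j\subseteq F$ be the dual of $F^*/\rr(F^*)^{j+1}$. A morphism of finite commutative algebras sends $\rr$ into $\rr$, so $F_j$ is functorial in $F$. Define $D_j$ and $E_j$ by taking directed unions over the finite subcoalgebras. Then $D=\bigcup_jD_j$, we have $f(D_0)\subseteq E_0$, and the iterated comultiplication $D_j\to(D_j/D_0)^{\otimes(j+1)}$ is zero. Moreover $\square_{E_0}$ is exact. Indeed, it preserves filtered colimits, and on finite comodules it is dual to the tensor product over an absolutely flat algebra $F_0^*$.

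Fix $j$ and put $E'=f(D_j)+E_0$. Apply Lemma \ref{fer} in $\Mm^{\mathrm{op}}$ with
\[
\Lambda=E',\qquad B=D_j\oplus E_0,\qquad\Lambda/\rr=E_0,\qquad B/\nn=D_0\oplus E_0 .
\]
The comodule $P\square_ED_j=(P\square_ED)\square_DD_j$ is coflat over $D_j$, and $P\square_EE_0$ is coflat over $E_0$. Hence $P\square_EE'$ is coflat over $E'$, that is, $P\square_E-$ is exact on $E'$-comodules. Every finite $E$-comodule is an $E'$-comodule for $j$ large, so $P$ is coflat.

If $P\square_ED=0$, then $P$ is coflat by the first part. So $P\square_ED\to P\square_EE=P$ is surjective and $P=0$.
\end{proof}

\section{Limits, colimits and protomodularity}\label{s4}

Here $\Cc$ is any pretannakian category. We treat our two categories together. Let $\Aa$ be $\Mm$ or $\Mm^{\mathrm{op}}$, and call a cocommutative coalgebra in $\Aa$ a \emph{space}. Spaces have finite limits: the terminal object is $\one$, products are tensor products and pullbacks are cotensor products. The category $\Gg$ of internal groups in spaces is $\Hc$ for $\Aa=\Mm$ and $\Aff$ for $\Aa=\Mm^{\mathrm{op}}$. We write $G(T)$ for the group of morphisms from a space $T$ to $G\in\Gg$. A morphism of $\Gg$ is a monomorphism if and only if its kernel is trivial, if and only if it is injective on all the groups $G(T)$.

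\begin{prop}\label{basic}
The categories $\Hc$ and $\Aff$ are pointed, complete, cocomplete and protomodular.
\end{prop}

\begin{proof}
The zero object is $\one$. The Split Short Five Lemma follows from the one for groups by the Yoneda lemma. Cocommutative Hopf algebras have colimits, which are computed in the category of algebras as in \cite[Section 4]{Sc}. Likewise, colimits of commutative Hopf algebras are computed in the category of commutative algebras. Both categories of Hopf algebras are accessible, cf.\ \cite{Po1}. Indeed, those which are countable unions of finite subobjects are $\aleph_1$-presentable, and every Hopf algebra is the $\aleph_1$-directed union of such Hopf subalgebras. A cocomplete accessible category is complete \cite[Corollary 2.47]{AR}.
\end{proof}

We call a morphism of spaces \emph{closed} if it is a monomorphism in $\Aa$, and a \emph{cover} if it is faithfully coflat in $\Aa$. For affine group schemes these are the morphisms $G\to Q$ such that $\Oo(Q)\to\Oo(G)$ is surjective, respectively faithfully flat. Both classes are stable under pullback, and in particular kernels are closed. A monomorphism $N\to G$ in $\Gg$ is \emph{normal} if $N(T)$ is normal in $G(T)$ for all $T$; equivalently, conjugation restricts to a morphism $G\times N\to N$.

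\begin{oss}\label{cover}
A cover is the coequalizer of its kernel pair in $\Aa$, by Lemma \ref{pure} applied in $\Aa^{\mathrm{op}}$, and so also in the category of spaces. If a cover $q$ is a morphism of $\Gg$, the same holds in $\Gg$, because $q\times q$ is an epimorphism.
\end{oss}

\section{Regularity}\label{s5}

From now on we assume that $\Cc$ admits a tensor functor to a Wedderburn category.

\begin{oss}\label{reduce}
In the proofs of Theorems \ref{quot} and \ref{newman} and of Lemma \ref{normal} we may suppose that $\Cc$ itself is Wedderburn. Indeed, a tensor functor preserves the hypotheses of these statements and all the constructions in them, which only involve tensor products, kernels and cokernels. It also reflects exact sequences and zero objects. Hence it reflects equalities of subobjects and of quotients, as well as faithful flatness and faithful coflatness.
\end{oss}

\subsection{Quotients of affine group schemes}
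Let $G=\Spec H$ and let $N$ be a closed normal subgroup. The $N$-invariants of any representation of $G$ form a subrepresentation. Let $K=H^N$ be the algebra of invariants under right translation. For $f\in K$, normality gives $f(gng')=f(gg')$ for all points $g,g'$ of $G$ and $n$ of $N$. It follows that $K$ is a Hopf subalgebra, and that a representation of $G$ is a $K$-comodule if and only if $N$ acts trivially on it.

The following lemma plays the role of Clifford's theorem.

\begin{lem}\label{cliff}
Let $\Cc$ be Wedderburn, let $Y$ be a simple representation of $G$ and put $\Lambda=\Lambda(Y|_N)$. Then $\Lambda$ is a $G$-stable subalgebra of $\uEnd(Y)$, and both $\uEnd(Y)$ and $Y^*$ are faithfully flat right $\Lambda$-modules.
\end{lem}

\begin{proof}
The coefficient map $Y^*\otimes Y\to\Oo(N)$ is equivariant for the action of $G$ on $N$ by conjugation, so $\Lambda$ is $G$-stable. If $\fa\subseteq\Lambda$ is a $G$-stable nilpotent ideal, then $\fa Y$ is a proper subrepresentation of $Y$, so $\fa=0$. By Proposition \ref{equiv} the equivariant module $\uEnd(Y)/\Lambda$ is flat, and then $\uEnd(Y)=Y\otimes Y^*$ is faithfully flat by Lemma \ref{pure}. Here $\Lambda$ acts on the factor $Y^*$, and $Y\otimes-$ is exact and faithful. So $Y^*$ is faithfully flat too.
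\end{proof}

\begin{thm}\label{quot}
Let $N$ be a closed normal subgroup of an affine group scheme $G$, and put $G/N=\Spec\Oo(G)^N$. Then $G\to G/N$ is faithfully flat and its kernel is $N$.
\end{thm}

\begin{proof}
We first show that every $G$-equivariant $K$-module $P$ is flat over $K$. It is the directed union of the submodules $XK$, for $X\subseteq P$ a finite subrepresentation. A composition series of $X$ gives a filtration of $XK$. Since flatness is preserved by directed unions and extensions, we may assume that $P$ is a quotient of $Y\otimes K$ with $Y$ a simple representation.

Let $\Lambda$ be as in Lemma \ref{cliff}. As $N$ acts trivially on $K$, the $N$-subrepresentations of $Y\otimes K$ are its $\Lambda$-submodules. So $P$ has a $G$-equivariant left action of $\Lambda$ which commutes with that of $K$. Hence $Y^*\otimes_\Lambda P$ is a $G$-equivariant $K$-module. A point of $N(R)$ acts on $P\otimes R$ by an invertible element of $\Lambda\otimes R$, and on $Y^*\otimes R$ by right multiplication by its inverse. Thus $N$ acts trivially on $Y^*\otimes_\Lambda P$. This is then a Hopf module over $K$, so it is free. Consequently the functor
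\[
Z\longmapsto Y^*\otimes_\Lambda(P\otimes_KZ)\cong(Y^*\otimes_\Lambda P)\otimes_KZ
\]
is exact on $K$-modules. Since $Y^*$ is faithfully flat over $\Lambda$, the module $P$ is flat over $K$. Taking $P=H/K$, we find by Lemma \ref{pure} that $H$ is faithfully flat over $K$.

Now let $N'\supseteq N$ be the kernel of $G\to G/N$. We have $H\otimes\Oo(N')\cong H\otimes_KH$, with $N$ acting by right translation on the second factors. Taking invariants commutes with the exact functor $H\otimes_K-$, so $H\otimes\Oo(N')^N=H$ and $\Oo(N')^N=\one$. Replacing $G$ by $N'$, it remains to prove that $K=\one$ implies $N=G$. Under this assumption a representation of $G$ is trivial as soon as it is trivial on $N$. We proceed in three steps.

(a) Every $N$-equivariant morphism $X\to X'$ between finite representations of $G$ is $G$-equivariant, because $G$ acts trivially on $(X'\otimes X^*)^N$.

(b) Every simple representation $Y$ of $G$ is simple over $N$. Indeed, let $\Lambda=\Lambda(Y|_N)\subseteq\Lambda(Y)$. The quotient $Y^*\otimes_\Lambda Y$ of $Y^*\otimes Y$ is trivial on $N$, hence on $G$. So the identity $\xi g\otimes y=\xi\otimes gy$ holds in it for the universal point $g$ of $G$. By duality this means that $\xi x\otimes y=\xi\otimes xy$ for $x\in\Lambda(Y)$. Therefore $x\otimes1=1\otimes x$ in
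\[
\uEnd(Y)\otimes_\Lambda\uEnd(Y)=Y\otimes(Y^*\otimes_\Lambda Y)\otimes Y^*
\]
for $x\in\Lambda(Y)$. Lemmas \ref{cliff} and \ref{pure} give $\Lambda(Y)=\Lambda$.

(c) Every $N$-subrepresentation $W$ of a finite representation $X$ of $G$ is $G$-stable. We use induction on the length of $X$. Let $Y\subseteq X$ be a simple subrepresentation. The image $\overline W$ of $W$ in $X/Y$ is $G$-stable, which settles the case $Y\subseteq W$. Otherwise $W\cap Y=0$ by (b). Then $W$ is the image of an $N$-equivariant morphism $\overline W\to X$, and (a) applies.

The kernel $I$ of $H\to\Oo(N)$ is stable under right translation by $N$. Applying (c) to its intersections with the finite subrepresentations of $H$, we get $\Delta(I)\subseteq I\otimes H$. Since $\epsilon(I)=0$, it follows that $I=0$.
\end{proof}

\subsection{A criterion for purity}
The next result will give one half of Newman's correspondence, the exactness of $\Aff$ and Takeuchi's theorem. The filtration by Hopf modules at the end of the proof is a classical device, cf.\ \cite{Ra}.

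\begin{prop}\label{purity}
Let $\Cc$ be Wedderburn and let $K$ be a Hopf subalgebra of a Hopf algebra $H$. Assume one of the following conditions:
\begin{enumerate}
\item $H$ is cocommutative;
\item $H$ is commutative, and the representation of $\Spec H$ on $H$ by conjugation is a $K$-comodule.
\end{enumerate}
Then $K\subseteq H$ is pure.
\end{prop}

\begin{proof}
We regard $K$-comodules as particular $H$-comodules. They are closed under subquotients, tensor products and duals of finite objects.

First, if $Y$ is a simple $H$-comodule, then $\Lambda(Y)$ is a simple algebra. Indeed, $Y^*$ is a faithful simple right module, so $Y^*\fa=Y^*$ for every ideal $\fa\neq0$. In particular $\rr(\Lambda(Y))=0$, so $\Lambda(Y)$ is absolutely flat and $Y\otimes Y^*$ is faithfully flat over it by Lemma \ref{pure}. Its tensor product with $\Lambda(Y)/\fa$ is zero, so $\fa=\Lambda(Y)$.

Next, let $0\to X_1\to X\to X_2\to0$ be an extension of two simple $H$-comodules, exactly one of which is a $K$-comodule. We show that it splits. Put $\Lambda=\Lambda(X)$ and let $\pp_i$ be the annihilator of $X_i$. The ideals $\pp_i$ are maximal, since $\Lambda/\pp_i=\Lambda(X_i)$. They are distinct, since $\cf(X_1)\neq\cf(X_2)$. Thus $\pp_1+\pp_2=\Lambda$. It suffices to see that $U=\pp_1\cap\pp_2$ is zero, for then $\Lambda=\Lambda(X_1)\times\Lambda(X_2)$ and $X$ decomposes accordingly.

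In case (1), $\Lambda$ is commutative and $U=\pp_1\pp_2=0$. In case (2), $\cf(X)$ is a subrepresentation of $H$ for the conjugation action. So its dual $\Lambda\subseteq X\otimes X^*$ is a $K$-comodule, and so is $U=\Lambda\cap(X_1\otimes X_2^*)$. If $U\neq0$, its inclusion in $X_1\otimes X_2^*$ gives nonzero morphisms of comodules
\[
U\otimes X_2\to X_1\qquad\text{and}\qquad X_2\to U^*\otimes X_1 .
\]
The first is surjective and the second is injective. Hence if one of the $X_i$ is a $K$-comodule then so is the other, a contradiction.

By induction on the length, every finite $H$-comodule now has a unique decomposition $X=X'\oplus X''$, where all composition factors of $X'$ are $K$-comodules and none of those of $X''$ is. This decomposition is functorial and extends to all comodules. For a finite $K$-comodule $V$ we have $(X'\otimes V)''=0$. We also have $(X''\otimes V)'=0$, since by duality $X''\otimes V$ has no nonzero morphism to a $K$-comodule. Hence $H'$ and $H''$ are right $K$-submodules of $H$.

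Put $K_0=K$, and let $K_{n+1}/K_n$ be the largest $K$-subcomodule of $H/K_n$. Each $K_n$ is a right $K$-submodule, and $\bigcup_nK_n=H'$. The quotients $K_{n+1}/K_n$ are Hopf modules over $K$, so they are free and $H'/K$ is flat. Therefore $Z\to H'\otimes_KZ$ is injective for every $Z$, and $H'\otimes_KZ$ is a direct summand of $H\otimes_KZ$.
\end{proof}

\subsection{Generalized Newman's theorem}
Let $H$ be a cocommutative Hopf algebra and let $p:H\to Q$ be a quotient left $H$-module coalgebra. Then $Q$ is a space on which the group $H$ acts. The stabilizer of the point $p(1)$ is the Hopf subalgebra
\[
H^{\mathrm{co}Q}=\{x\in H\mid p(x_1)\otimes x_2=p(1)\otimes x\}.
\]

\begin{thm}\label{newman}
Let $H$ be a cocommutative Hopf algebra. The maps $K\mapsto H/HK^+$ and $Q\mapsto H^{\mathrm{co}Q}$ are inverse bijections between the Hopf subalgebras and the quotient left $H$-module coalgebras of $H$. Moreover, $H$ is faithfully flat over every such $K$ and faithfully coflat over every such $Q$.
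\end{thm}

\begin{proof}
Let $Q$ be given and put $K=H^{\mathrm{co}Q}$. The map of points $(h,x)\mapsto(h,hx)$ is an isomorphism $H\otimes K\cong H\square_QH$. Thus $H\square_QH$ is a cofree $H$-comodule, and $H$ is faithfully coflat over $Q$ by Proposition \ref{codesc}. By Remark \ref{cover}, $Q$ is the coequalizer of the multiplication $H\otimes K\to H$ and of $\Id\otimes\epsilon$, that is, $Q=H/HK^+$. For a left $K$-module $Z$, coflatness also gives
\[
H\square_Q(H\otimes_KZ)\cong(H\square_QH)\otimes_KZ\cong H\otimes Z .
\]
Hence $H\otimes_K-$ is exact and faithful. The other side follows using the antipode.

Conversely, let $K$ be given and put $Q=H/HK^+$. The morphism $H\otimes_KH\to Q\otimes H$, $x\otimes y\mapsto p(x_1)\otimes x_2y$, is invertible, with inverse $p(x)\otimes y\mapsto x_1\otimes S(x_2)y$. So $H^{\mathrm{co}Q}$ is the equalizer of $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$. This is $K$ by Proposition \ref{purity} and Lemma \ref{pure}.
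\end{proof}

\begin{cor}\label{ker}
In $\Hc$ and in $\Aff$, every closed normal subgroup is the kernel of a cover.
\end{cor}

\begin{proof}
For $\Aff$ this is Theorem \ref{quot}. If $K\subseteq H$ is normal in $\Hc$, the identities $hx=(h_1xS(h_2))h_3$ and $xh=h_1(S(h_2)xh_3)$ show that $HK^+=K^+H$. This is then a Hopf ideal, and Theorem \ref{newman} applies to $H\to H/HK^+$.
\end{proof}

\begin{prop}\label{regular}
The categories $\Hc$ and $\Aff$ are regular, and their regular epimorphisms are the covers.
\end{prop}

\begin{proof}
Let $f:G\to G'$ have kernel $N$, and let $q:G\to Q$ be a cover with kernel $N$. Then $f$ and $q$ have the same kernel pair, so $f=iq$ for some $i$ by Remark \ref{cover}. The pullback of $q$ along $\ker i\to Q$ is a cover $N\to\ker i$. It is both an epimorphism and the zero morphism, so $\ker i$ is trivial and $i$ is a monomorphism. This gives the factorization. If $f$ is a regular epimorphism, then $i$ is invertible and $f$ is a cover. Finally, covers are regular epimorphisms and are stable under pullback.
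\end{proof}

\section{Semi-abelian condition}\label{s6}

In $\Aff$ we do not know at this point that monomorphisms are closed. Exactness only requires this for the normal ones.

\begin{lem}\label{normal}
Every monomorphism of $\Hc$, and every normal monomorphism of $\Aff$, is closed.
\end{lem}

\begin{proof}
Let $f:H\to H'$ be a monomorphism in $\Hc$. Its image $Q$ is a quotient module coalgebra of $H$ with $H^{\mathrm{co}Q}=\one$, so $Q=H$ by Theorem \ref{newman}.

Let $N\to G$ be a normal monomorphism in $\Aff$. Put $H=\Oo(N)$ and let $K\subseteq H$ be the image of $\Oo(G)$. The conjugation action of $N$ on itself is the restriction of an action of $G$, so condition (2) of Proposition \ref{purity} holds and $K\subseteq H$ is pure. Since $N\times_GN=N$, the multiplication $H\otimes_KH\to H$ is invertible. Hence $K=H$ by Lemma \ref{pure}(3).
\end{proof}

\begin{thm}\label{main}
Let $\Cc$ be a pretannakian category which admits a tensor functor to a Wedderburn category, and let $\Mm=\mathrm{Ind}\,\Cc$. Then the category $\Aff$ of affine group schemes and the category $\Hc$ of cocommutative Hopf algebras are semi-abelian.
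\end{thm}

\begin{proof}
By Propositions \ref{basic} and \ref{regular}, it remains to show that an equivalence relation $r_1,r_2:R\to G$ is a kernel pair. For every space $T$, the subgroup $R(T)\subseteq G(T)\times G(T)$ is a congruence. Put $N=\ker r_1$. Then $r_2$ identifies $N(T)$ with the normal subgroup of $G(T)$ which defines this congruence. So $N\to G$ is a normal monomorphism, and it is closed by Lemma \ref{normal}. By Corollary \ref{ker} it is the kernel of a morphism $q:G\to Q$. The subobjects $R$ and $G\times_QG$ of $G\times G$ have the same $T$-points for all $T$, so they coincide.
\end{proof}

The theorem applies to all the categories of Examples \ref{ex1} and \ref{ex2}. It contains the semi-abelianness theorems of \cite{GSV} and \cite{Fo}, by extension of scalars to an algebraic closure. It also contains that of \cite{Sc}, by means of the functor from graded vector spaces to super vector spaces used there.

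\subsection{Takeuchi's theorem}
The following definition expresses that the formal neighbourhood of the identity in the fundamental group of $\Cc$ acts nontrivially on every nontrivial object.

\begin{dfn}
An \emph{infinitesimal symmetry} of $\Cc$ consists of a commutative algebra $R$, a nilpotent ideal $\fm\subseteq R$, and a monoidal automorphism $\sigma$ of the functor $X\mapsto X\otimes R$ from $\Cc$ to $R$-modules which is the identity modulo $\fm$. We say that $\Cc$ is \emph{connected} if every $X\in\Cc$ with $\sigma_X=\Id$ for all infinitesimal symmetries is a direct sum of copies of $\one$.
\end{dfn}

\begin{lem}\label{conn}
The categories $\uRep(GL_t)$ of Example \ref{ex2} are connected.
\end{lem}

\begin{proof}
Let $\Gamma_n$ be the general linear groups in the construction, with ground fields $\Bbbk_n$, and let $V=(V_n)$ be the generating object. Let $X=(X_n)$ be a subquotient of a finite sum of objects $V^{\otimes a}\otimes V^{*\otimes b}$ with $a+b\leq d$. Put $R_n=\Oo(\Gamma_n)/(\Oo(\Gamma_n)^+)^{d+1}$, with the conjugation action. The algebra $R=(R_n)$ is a quotient of $\bigoplus_{j\leq d}(V^*\otimes V)^{\otimes j}$, so it lies in $\uRep(GL_t)$. The actions of the tautological points of $\Gamma_n(R_n)$ define an infinitesimal symmetry $\sigma$.

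Suppose that $\sigma_X=\Id$. For almost all $n$, the matrices $\mathrm{diag}(1,\dots,1+u,\dots,1)$ over $\Bbbk_n[u]/(u^{d+1})$ then act trivially on $X_n$. Each coordinate $w$ of a weight of $X_n$ satisfies $|w|\leq d$ and $(1+u)^{|w|}=1$ modulo $u^{d+1}$, so $w=0$. Thus the diagonal torus acts trivially on $X_n$. Its conjugates are dense in $\Gamma_n$, so $X_n$ is trivial. Since $X$ has finite length, it is a direct sum of copies of $\one$.
\end{proof}

\begin{thm}\label{tak}
Suppose that $\Cc$ admits a tensor functor to a connected Wedderburn category. Then every commutative Hopf algebra in $\Mm$ is faithfully flat over all its Hopf subalgebras. In particular, this holds for $\uRep(GL_t)$ and $\uRep(O_t)$ with $t\in\mathbb{C}$, and for $\uRep(GL_t)$ with $t\in\mathbb{Z}_p$ in characteristic $p$.
\end{thm}

\begin{proof}
As in Remark \ref{reduce}, we may suppose that $\Cc$ is connected and Wedderburn. It suffices to show that every monomorphism $f:G\to Q$ of affine group schemes is closed. Indeed, by Proposition \ref{regular}, an inclusion of Hopf algebras corresponds to a cover followed by a monomorphism which is injective on functions. If the latter is closed, it is invertible.

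So let $f$ be a monomorphism. Put $H=\Oo(G)$ and $J=\bigcap_n(H^+)^n$. Replacing $\Oo(Q)$ by its image $K$ in $H$, we may suppose that $Q=\Spec K$, and we must prove that $f$ is invertible. Note that a finite subobject of $H/J$ embeds in $H/(H^+)^n$ for $n$ large, because it has finite length.

\emph{Step 1: the case $J=0$.} Since $f$ has trivial kernel, $H^+=K^+H$. By iteration $H=K+(K^+)^nH$, so $K\to H/(H^+)^n$ is surjective. This morphism is equivariant for conjugation by $G$. Hence $H/(H^+)^n$, with the conjugation action, is a $K$-comodule. So is every finite subrepresentation of $H$ for this action, by the preceding observation. Thus $K\subseteq H$ is pure by Proposition \ref{purity}. As $H\otimes_KH=H$, Lemma \ref{pure}(3) gives $K=H$.

\emph{Step 2: the identity component.} In general we have
\[
\Delta((H^+)^{2n})\subseteq(H^+)^n\otimes H+H\otimes(H^+)^n .
\]
The same observation then shows that $\Delta(J)$ vanishes in $H/J\otimes H/J$. The ideal $J$ is also stable under the antipode and under conjugation. So $G^0=\Spec H/J$ is a closed normal subgroup of $G$.

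Let $(R,\fm,\sigma)$ be an infinitesimal symmetry, extended to $\Mm$. Consider the points $g,g'\in G(H\otimes R)$ given by $g(h)=h\otimes1$ and $g'=\sigma_H\circ g$. They agree modulo the nilpotent ideal $H\otimes\fm$. So $g^{-1}g'$ sends $H^+$ into this ideal, kills $J$, and is a point of $G^0$. Therefore $g$ and $g'$ agree on $H^{G^0}$, which means that $\sigma$ is the identity on $H^{G^0}\otimes R$. Since $\Cc$ is connected, $H^{G^0}$ is a direct sum of copies of $\one$. In other words, $G/G^0$ is an ordinary affine group scheme over $\Bbbk$.

\emph{Step 3: conclusion.} By Step 1, applied to $G^0$, the monomorphism $G^0\to Q$ is closed. Its ideal $K\cap J$ is stable under conjugation by $G$, and hence by $Q$, because $K\subseteq H$. So $G^0$ is a closed normal subgroup of $Q$. By Theorem \ref{quot}, $f$ gives a morphism between the short exact sequences
\[
G^0\to G\to G/G^0\qquad\text{and}\qquad G^0\to Q\to Q/G^0 .
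\]
The induced morphism $\bar f:G/G^0\to Q/G^0$ corresponds to the inclusion $K^{G^0}\subseteq H^{G^0}$ of ordinary Hopf algebras. Its kernel is trivial, because its inverse image under the cover $G\to G/G^0$ is $f^{-1}(G^0)=G^0$. By Takeuchi's theorem over a field \cite{Ta1}, $\bar f$ is a faithfully flat morphism of ordinary group schemes, so it is invertible. The Short Five Lemma in the semi-abelian category $\Aff$ shows that $f$ is invertible.

The last assertion follows from Example \ref{ex2} and Lemma \ref{conn}.
\end{proof}

\subsection{Some consequences}
Let $\Cc$ be as in Theorem \ref{main}. The Noether isomorphism theorems, the Snake Lemma and the $3\times3$ Lemma hold in every semi-abelian category \cite[Chapter 4]{BB}, hence in $\Aff$ and in $\Hc$. The further results of \cite{Sc} also extend.

\begin{cor}
The Hopf algebras in $\Mm$ which are both commutative and cocommutative form an abelian category. The category $\Hc$ is action representable and locally algebraically cartesian closed.
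\end{cor}

\begin{proof}
By the Eckmann--Hilton argument, the first category is that of internal abelian groups in $\Hc$, and internal abelian groups in an exact category form an abelian category \cite{Ba}. Since $\Mm$ is locally presentable and monoidal closed, its cocommutative coalgebras form a cartesian closed category \cite[Proposition 3.2]{Po2}. The category of internal groups in it is then locally algebraically cartesian closed by \cite[Proposition 5.3]{Gr}. Being semi-abelian, it is action representable by \cite[Theorem 4.4]{BJK}.
\end{proof}

\begin{oss}
We have not shown that the hypothesis of Theorem \ref{main} is necessary. Also, Theorem \ref{tak} does not cover $\uRep(S_t)$. Affine group schemes form a semi-abelian category there, but we do not know whether all their monomorphisms are closed.
\end{oss}

\end{document}
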